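# Refraction forces Cherenkov-like emission: an optimal sufficient dual coherence condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual coherence condition $v_{Mph}v_{B_1ph}\le 1$ was proposed as necessary for the decay $B_1\to MB_2$ in a medium, with recoil and absorption neglected. We prove a converse from microcausality and positivity. Take one point of any undamped meson branch, with frequency $\omega$, momentum $k$ and group velocity $v_g$, and put $u=k-\omega v_g$ and $\kappa=\omega\sqrt{1-v_g^2}$. If $u\neq0$, every free source of mass $M_1$ with momentum above $(2M_1\kappa+\kappa^2+u^2)/2|u|$ emits mesons, even when that branch has phase velocity above one. The bound is optimal and extends to refracted baryons. For absorbing media with arbitrary spatial dispersion we obtain a necessary and sufficient condition, and a lower bound on the emission rate that is optimal at each momentum transfer.

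---

Frank and Tamm explained Cherenkov's light as the field of a charge that outruns the phase of light in matter. The same kinematics was later applied to pions in nuclear matter [1] and to mesons in holographic plasmas [2]. Ion and Sarkisyan [3] assigned a refractive index to each particle in $B_1\to MB_2$ and named the process *dual coherent particle emission* (DCPE). They listed two requirements: the medium must modify the propagation, and the phase velocities must obey $v_{Mph}v_{B_1ph}\le1$. Their derivation uses the real parts of the indices and drops the recoil terms, as does the later Super-Cherenkov condition [4]. General threshold theorems [5] retain recoil. All these criteria need the dispersion law at the momentum of the emitted quantum.

Causality links different momenta. Borchers and Buchholz [6] and Bros and Epstein [7] showed that microcausality and positivity of the energy in all frames force Lorentz-invariant dispersion laws. Refraction therefore implies some spacelike spectrum, but this statement supplies neither a threshold nor a rate. Recent work uses microcausality to bound the Taylor coefficients of a single branch [8–10] and to establish positivity of the propagator at complex momenta [11].

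In this paper we show that the first requirement of Ref. [3] already produces emission, and we determine by what source momentum and at what minimum rate. The shifted mass shells that appear are familiar from the Jost–Lehmann–Dyson representation [12], although the proof does not use it. Dispersion relations at fixed spacelike virtuality come from deep inelastic scattering and were applied to media in Ref. [13]. To our knowledge, the optimal threshold and rate bounds are new.

**Sufficient dual coherence condition.** We set $\hbar=c=1$. The medium is stationary, homogeneous and isotropic, and $M$ is the quantum of a neutral spinless field. Let $G(w,k)$ be its exact retarded propagator, where $w=\omega^2$ and $k$ is the momentum along a fixed axis. We make two assumptions.

*Positivity.* The propagator has the form

$$G(w,k)=\int_{[0,\infty)}\frac{\mu_k(d\lambda)}{\lambda-w},\qquad \mu_k=\mu_{-k}\ge0 .\tag{1}$$

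The total weight $A>0$ of $\mu_k$ is finite and independent of $k$; it equals one for a canonical field. For almost every $k$ there is no atom at $\lambda=0$.

*Microcausality.* The field commutator vanishes outside the light cone. The spatial Fourier transform of its time derivative is $C(t,k)=\int\cos(t\sqrt\lambda)\,\mu_k(d\lambda)$. By the Paley–Wiener theorem, $C$ is entire in $k$, of exponential type at most $|t|$. Since $|C|\le A$ for real $k$, the Phragmén–Lindelöf theorem gives $|C|\le Ae^{|t\,{\rm Im}\,k|}$. Hence $G=(i/\omega)\int_0^\infty e^{i\omega t}C\,dt$ is analytic for ${\rm Im}\,\omega>|{\rm Im}\,k|$, and there

$$|G|\le\frac{A}{|\omega|\,({\rm Im}\,\omega-|{\rm Im}\,k|)} .\tag{2}$$

Let $S$ be the support of the measure $dk\,\mu_k(d\lambda)$. Continuity of $C$ makes $\mu_k$ weakly continuous in $k$, so $S$ contains the support of every $\mu_k$. Write $\lambda_0(k)$ for the smallest $\lambda$ with $(\lambda,k)\in S$. This function is even and lower semicontinuous.

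The source $B_1$ has energy $E_1$ and momentum $p_1$ in the medium. The dispersion law $E_2(p)$ of $B_2$ is any continuous, strictly increasing function with $E_2(p_1)\ge E_1$. This covers a refracted source with $B_2=B_1$, as well as a heavier $B_2$.

We normalise the baryon propagators as $1/(p^2-p_X(E)^2)$. To lowest order in a scalar coupling $g$, the number of quanta emitted spontaneously per unit length is

$$W=\frac{g^2}{2p_1}\int\!\frac{d^3k}{(2\pi)^3}\int\!\frac{\mu_k(d\lambda)}{2\omega}\,2\pi\,\delta\big(|\vec p_1-\vec k|^2-p_2^2\big)=\frac{g^2}{32\pi p_1^2}\iint_{\cal K}dk^2\,\frac{\mu_k(d\lambda)}{\omega}.\tag{3}$$

Here $\omega=\sqrt\lambda$ and $E_2(p_2)=E_1-\omega$. The region ${\cal K}$ is

$$k>0,\qquad 0\le\omega<E_1-E_2(|p_1-k|).\tag{4}$$

The other triangle inequality, $p_2<p_1+k$, is automatic because $p_2\le p_1$. Since ${\cal K}$ is open in $\lambda\ge0$, emission occurs ($W>0$) exactly when ${\cal K}$ meets $S$.

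Call a real point $(w,k)$ *regular* if $P=1/G$, defined for real $k$ and non-real $w$, extends analytically to a complex neighbourhood of it. There $P$ is real, and $\partial_wP<0$ because ${\rm Im}\,P<0$ for ${\rm Im}\,w>0$. At a regular point define

$$Z=-\frac1{\partial_wP},\qquad u=k-\frac Z2\,\partial_kP,\qquad \kappa^2=w+ZP-(k-u)^2 .\tag{5}$$

Every point with $w<0$ is regular, whatever the absorption. So is every point of an isolated undamped branch, where $P=0$ and

$$u=k-\omega v_g=k\,(1-v_gv_{ph}),\qquad \kappa^2=\omega^2(1-v_g^2).\tag{6}$$

We prove the following statements.

- **(i)** At every regular point $\kappa^2\ge0$, and for all $k'\ge0$
$$\sqrt{\lambda_0(k')}\le\Omega(k')\equiv\sqrt{\kappa^2+(k'-|u|)^2}.\tag{7}$$

- **(ii.1)** Emission occurs if, for some regular point and some $k'>0$,
$$E_1>E_2(|p_1-k'|)+\Omega(k').\tag{8}$$

- **(ii.2)** Let $D_1=E_1^2-p_1^2$, and let $D_2\ge0$ satisfy $E_2(p)^2\le D_2+p^2$ for all $p$. If $u\ne0$, emission occurs whenever
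$$2|u|\,p_1>\big(\sqrt{D_2}+\kappa\big)^2+u^2-D_1 .\tag{9}$$

- **(iii)** These conditions are optimal. For any $\omega>0$, $k>0$ and $|v_g|\le1$ with $u\neq0$, some medium satisfying our assumptions has a branch with these data and emits only when (8) holds. For a free $B_2$ and $D_2=M_2^2$, conditions (8) and (9) are equivalent.

*Proof.* Fix real $k_1$, a number $w_1<\lambda_0(k_1)$, and $\beta=a+ib$ with $b>0$. Define

$$\Phi(\delta)=\delta\;G(w_1+\beta\delta+\delta^2,\;k_1+\delta).\tag{10}$$

For real $\delta\ne0$, Eq. (1) gives

$$\Phi(\delta)=\int\frac{\mu_{k_1+\delta}(d\lambda)}{(\lambda-w_1-\delta^2)/\delta-\beta}.$$

Thus $\Phi$ is continuous there, ${\rm Im}\,\Phi>0$, and $|\Phi|\le A/b$. Its Poisson integral $U$ is a bounded harmonic function in the upper half-plane, with ${\rm Im}\,U>0$. The main task is to show that $U$ is analytic.

*Step 1: the case $w_1<0$.* Put $\delta=\xi+iy$ with $y\ge0$. Write $w=w_1+\beta\delta+\delta^2=(X+iY)^2$ with $Y\ge0$. Expanding $({\rm Im}\,w)^2-4y^2({\rm Re}\,w+y^2)$ in the two sets of variables gives

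$$4(X^2+y^2)(Y^2-y^2)=(b\xi+ay)^2+4by|\delta|^2-4w_1y^2 .\tag{11}$$

The right side is positive for $\delta\neq0$, and $Y=\sqrt{-w_1}$ at $\delta=0$. So $Y>y$ on the closed upper half-plane, and (10) is analytic there.

At infinity $X+iY=\delta+\beta/2+O(1/|\delta|)$, so $Y-y\to b/2$. By (2), $\Phi$ is bounded. It therefore equals its Poisson integral, and $U$ is analytic.

*Step 2: continuation in $w_1$.* Differentiating the Poisson kernel shows that $\partial U/\partial\bar z$ is a constant multiple of

$$J(w_1)=\int_{-\infty}^{\infty}\frac{\Phi(\delta)\,d\delta}{(\delta-\bar z)^2}.$$

Take any $w_*<\lambda_0(k_1)$. By lower semicontinuity, there is an $\epsilon>0$ such that

$$|\lambda-w_*-\beta\delta-\delta^2|\ge\epsilon$$

for real $|\delta|\le\epsilon$ and all $\lambda$ in the support of $\mu_{k_1+\delta}$. For $|\delta|>\epsilon$, the same modulus is at least $b|\delta|$.

It follows that $\Phi(\delta)$ is analytic in $w_1$ on the disc $|w_1-w_*|<\frac12\epsilon\min(1,b)$, and bounded there uniformly in $\delta$. So $J$ is real-analytic on $(-\infty,\lambda_0(k_1))$. It vanishes for $w_1<0$ by Step 1, and hence on the whole interval. Thus $U$ is analytic for every $w_1<\lambda_0(k_1)$.

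*Step 3: passage through the regular point.* Let $(w,k)$ be regular and $k_1\ne k$. Put $\delta_0=k-k_1$ and choose $a$ so that $w=w_1+a\delta_0+\delta_0^2$. For small $b\ge0$, the function

$$R_b(\delta)=-\frac1\delta\,P(w_1+\beta\delta+\delta^2,\;k_1+\delta)$$

is analytic in a fixed disc centred at $\delta_0$.

For $b>0$, the function $R_bU+1$ is analytic in the upper half-disc and tends to zero on the diameter. By Schwarz reflection it vanishes identically. Hence ${\rm Im}\,R_b={\rm Im}(-1/U)>0$ in the half-disc.

Now let $b\to0$. The limit $R_0$ is real on the diameter and has ${\rm Im}\,R_0\ge0$ above it, so $R_0'(\delta_0)\ge0$. With (5), this reads

$$0\le Z\delta_0^2R_0'(\delta_0)=ZP-\delta_0Z\,\partial_kP+w-w_1+\delta_0^2=\kappa^2+(k_1-u)^2-w_1 .$$

Letting $w_1\uparrow\lambda_0(k_1)$ gives $\lambda_0(k_1)\le\kappa^2+(k_1-u)^2$. Lower semicontinuity extends this to $k_1=k$. The choice $k_1=u$ shows that $\kappa^2\ge0$, and evenness of $\lambda_0$ gives (7). This proves (i).

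If (8) holds, the point $(\lambda_0(k'),k')$ of $S$ lies in ${\cal K}$. This proves (ii.1).

For (ii.2), the triangle inequality in the plane gives

$$\min_{k'}\Big[\sqrt{D_2+(p_1-k')^2}+\Omega(k')\Big]=\sqrt{\big(\sqrt{D_2}+\kappa\big)^2+(p_1-|u|)^2}.$$

The minimum is attained between $p_1$ and $|u|$, and so at a positive $k'$. Condition (9) says that $E_1$ exceeds it. This proves (ii.2) and the last sentence of (iii).

For the rest of (iii), take $u$ and $\kappa$ from (6) and consider

$$G(w,k')=\frac12\sum_\pm\frac1{\kappa^2+(k'\pm u)^2-w}.\tag{12}$$

Its function $C(t,k')$ is even, entire of type $|t|$, and bounded on the real axis. Since $|{\rm Im}\,(\vec k^2)^{1/2}|\le|{\rm Im}\,\vec k|$ for complex $\vec k$, the Paley–Wiener theorem shows that it is microcausal in three dimensions. One of its two branches passes through $(\omega,k)$ with slope $v_g$, and the branches are distinct there because $uk\ne0$. Finally, $\lambda_0=\Omega^2$ exactly, so (8) is necessary in this medium. ∎

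In any medium, if the emitted quantum itself lies on an isolated branch, then (8) holds with the data of that quantum and $k'=k$. For such quanta the criterion is therefore necessary as well as sufficient.

We also recover, for the propagator, the qualitative result of Refs. [6,7].

- **(iv)** A free massive source with $B_2=B_1$ emits at all sufficiently large momenta if and only if $G$ is not Lorentz invariant.

Indeed, if $u\ne0$ at some point with $w<0$, then (9) applies. Otherwise $\partial_kP+2k\,\partial_wP=0$ for all $w<0$, so $G(w,k)=G(w-k^2,0)$. In that case $S$ lies in $\omega\ge|k|$, whereas (4) requires $\omega<k$.

**Coherent meson emission in transparent media.** Let $D_M=\omega^2-k^2$ be the squared invariant mass along a meson branch, as in Ref. [3]. Equation (6) becomes

$$u=-\frac12\frac{dD_M}{dk},\qquad \kappa^2+u^2=D_M-k\frac{dD_M}{dk}.$$

For a free source with $B_2=B_1$, statement (ii.2) bounds the threshold:

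$$p_{thr}\le\frac{2M_1\kappa+\kappa^2+u^2}{2|u|},\qquad v_{thr}\le\frac{\kappa}{\sqrt{\kappa^2+u^2}}\quad(M_1\to\infty).\tag{13}$$

The characteristic features are these:

- Emission is forced by a nonzero slope of $D_M$, of either sign. The branch used in (13) need not satisfy any Cherenkov condition, and the emitted quanta may belong to another branch or to a continuum.
- For the nondispersive law $\omega=k/n$, the second bound is exactly the Frank–Tamm threshold $1/n$.
- If a source of momentum $p_1$ does not emit, then $2|u|p_1\le2M_1\kappa+\kappa^2+u^2$ on every isolated branch at every momentum.

As a check, consider the relativistic superfluid with sound speed $c_s<1$ and gap $\Delta$. Its two branches have [9]

$$D_M=\frac{\Delta^2}{2}\Big[1\pm\sqrt{1+4(1-c_s^2)k^2/\Delta^2}\Big].$$

The upper branch has $v_{ph}>1$ everywhere. On it, as $k\to\infty$, we have $u^2\to\Delta^2(1-c_s^2)/4$ and $\kappa^2+u^2\to\Delta^2/2$. From this branch alone, (13) gives $v_{thr}^2\le(1+c_s^2)/2$. The true threshold, set by the lower branch, is $v_{thr}=c_s$. The bound thus overestimates the threshold Lorentz factor by only $\sqrt2$.

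**Guaranteed emission rate in absorbing nuclear and hadronic media.** When a continuum extends down to zero frequency, the relevant question is the size of $W$. We describe a spacelike quantum by its virtuality $Q^2=k^2-\omega^2$ and its squared phase velocity $x=\omega^2/k^2$.

Let $x_*(Q)\le1$ be the largest number such that all $0<x<x_*$ are allowed by (4), and suppose $x_*>0$. For a free source with $B_2=B_1$, condition (4) is equivalent to

$$v_{Mph}\,v_{B_1ph}+\frac{Q}{2p_1}\sqrt{1-v_{Mph}^2}<1,\qquad v_{B_1ph}=\frac{E_1}{p_1}.\tag{14}$$

The left side is concave in $v_{Mph}$ and exceeds one at $v_{Mph}=1$. So for $Q<2p_1$ the allowed set is exactly $x<x_*$. The recoil term in (14) also shows that the condition of Ref. [3] is not sufficient by itself.

We use only long-wavelength data at imaginary frequency, namely the coefficients in

$$G(k^2-Q^2,k)=\sum_{n\ge0}G_n(Q)\Big(\frac kQ\Big)^{2n},\qquad \bar x(Q)=1-\frac{G_1}{G_0}.\tag{15}$$

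Put $h(x)=[x(1-x)]^{-1/2}$, and let $x_t$ be the smaller root of

$$4x^2-(3+2x_*)x+x_*=0 .$$

This root lies in $(0,x_*)$. With $(y)_+=\max(y,0)$, define

$$H(x)=\begin{cases}h(x), & x\le x_t,\\[1mm] h(x_t)\,\dfrac{(x_*-x)_+}{x_*-x_t}, & x\ge x_t .\end{cases}$$

The following statements hold for almost every $Q>0$.

- **(v.1)** The rate obeys
$$\frac{dW}{dQ}\ \ge\ \frac{g^2Q^2G_0}{16\pi p_1^2}\,H(\bar x)\ \ge\ \frac{g^2Q^2G_0}{8\pi p_1^2}\Big(1-\frac{\bar x}{x_*}\Big)_+ .\tag{16}$$

- **(v.2)** If the allowed set is exactly $x<x_*$, the first bound is the best possible in terms of $G_0(Q)$ and $G_1(Q)$.

- **(v.3)** In the same case, $dW/dQ>0$ if and only if $G_{n+1}>(1-x_*)G_n$ for some $n\ge0$.

*Proof.* We first derive a fixed-virtuality dispersion relation of the type used in Ref. [13], with positive weight. In (10) take $k_1=0$, $w_1=-Q^2$ and $\beta=ib$, and call the resulting function $\Phi_b(k)$.

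Identity (11) gives $Y>y$ also at $b=0$, provided $y>0$. Hence, as $b\to0$, $\Phi_b$ converges in the upper half-plane to

$$\Phi_0(k)=k\,G(k^2-Q^2,k).$$

This function has nonnegative imaginary part there. On $(-Q,Q)$ it is analytic, real and odd. Its Herglotz representation is therefore

$$\Phi_0(k)=c_0k+\int_{[Q,\infty)}\frac{2k\,\nu_Q(dk')}{k'^2-k^2},\qquad c_0\ge0,\quad\nu_Q\ge0 .$$

Substitute $k'^2=Q^2/(1-x)$ and define $\tau_Q=2\nu_Q/k'^2+c_0\delta_{x=1}$. Then

$$G(k^2-Q^2,k)=\int_{[0,1]}\frac{\tau_Q(dx)}{1-(1-x)k^2/Q^2},\qquad G_n=\int(1-x)^n\,\tau_Q(dx).\tag{17}$$

In particular $G_0$ is the total weight of $\tau_Q$, and $\bar x$ is the mean of $x$.

We next identify $\tau_Q$ with the physical spectrum. Convergence of Herglotz functions implies vague convergence of their measures. So on $k>0$, the measure $\nu_Q$ is the limit of

$$\frac1\pi\,{\rm Im}\,\Phi_b(k)\,dk=k\,dk\int\frac1\pi\,\frac{bk\;\mu_k(d\lambda)}{(Q^2-k^2+\lambda)^2+b^2k^2}.$$

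The kernel tends to $\delta(Q^2-k^2+\lambda)$. Integrate against a continuous test function of $(Q^2,k)$ with compact support in $Q>0$, $k>0$. The limit may be taken under the $Q^2$ integral, because the mass of these measures on compact sets is bounded by a constant times ${\rm Im}\,\Phi_b(i)$. That quantity is bounded locally uniformly in $Q$ for $0\le b\le1$. We obtain

$$dk^2\,\mu_k(d\lambda)=dQ^2\,k^2\,\tau_Q(dx)\qquad(\lambda<k^2).$$

It follows that $\tau_Q$ has no atom at $x=0$ for almost every $Q$. Since $k^2/\omega=Q\,h(x)$, Eq. (3) gives

$$\frac{dW}{dQ}=\frac{g^2Q^2}{16\pi p_1^2}\int_{\rm allowed}h(x)\,\tau_Q(dx).\tag{18}$$

The function $h$ is convex. The equation for $x_t$ states that the tangent to $h$ at $x_t$ passes through $(x_*,0)$. Hence $H$ is convex and lies below $h(x)\mathbf 1_{x<x_*}$. Jensen's inequality applied to (18) gives the first bound in (16). The second follows from $h\ge2$. This proves (v.1).

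For (v.2), take the causal medium

$$G=\sum_j\frac{Z_j}{x_jk^2-w},\qquad Z_j>0,\quad 0<x_j\le1,$$

for which $\tau_Q=Q^{-2}\sum_jZ_j\delta_{x_j}$. If $\bar x\le x_t$ or $\bar x\ge x_*$, use one mode with $x_1=\bar x$. Otherwise use two modes, at $x_t$ and $x_*$, with mean $\bar x$. In both cases choose the total weight to reproduce $G_0$. The first bound in (16) is then an equality.

For (v.3), suppose $\tau_Q$ has no weight below $x_*$. Then (17) gives $G_{n+1}\le(1-x_*)G_n$ for all $n$. Conversely, these inequalities imply $G_n\le G_0(1-x_*)^n$, which as $n\to\infty$ excludes any weight below $x_*$. Equation (18) completes the proof. ∎

The bound (16) is positive exactly when $\bar x<x_*$. For a free source this is the dual coherence condition (14), with $v_{Mph}$ replaced by the root-mean-square phase velocity $\sqrt{\bar x}$. In this form the condition is sufficient, however strong the absorption.

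For the Foldy–Lax index used in Ref. [3], we have $P=m^2+k^2-w-F(w)$. Here $m$ is the meson mass, and $F$ is $4\pi$ times the density, the coherence factor and the forward amplitude. Whenever this propagator satisfies our assumptions,

$$G_0=\frac1{m^2+Q^2-F(-Q^2)},\qquad \bar x=1-Q^2G_0\,F'(-Q^2).$$

Equation (16) itself requires neither low density nor a momentum-independent self-energy.

**Conclusions.** We have proved a quantitative converse of the DCPE condition.

- Any Lorentz-noninvariant modification of the meson propagator produces emission by sufficiently fast sources. One point of one undamped branch with $v_gv_{ph}\ne1$ gives the optimal bound (13) on the threshold. Conditions (8) and (9) include the refraction of both baryons and the full recoil.
- In absorbing media, the propagator at rest and its first derivative in $k^2$, both at imaginary frequency, give the optimal minimum rate (16).
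- The full sequence $G_n$ gives a necessary and sufficient condition for emission.

Finally, we state the limits of these results. They are exact in the meson–medium interaction but of lowest order in the emission vertex. They concern an infinite medium and neglect baryon widths and Pauli blocking. The rate $W$ counts all excitations of the meson field, including those later absorbed, so a comparison with yields outside a nucleus requires a separate treatment of their escape.
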